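\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Comm}{\operatorname{Comm}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Commensurators of normal subgroups of $\M(N_g)$]
{Commensurators of normal subgroups of the mapping class group of a
non-orientable closed surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ivanov's metaconjecture predicts that a sufficiently rich normal subgroup of a
mapping class group has only geometric symmetries. For orientable surfaces,
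Brendle and Margalit proved this for normal subgroups with an element of small
support. In this paper, we treat the non-orientable closed surface $N_g$. If a
normal subgroup has a non-peripheral element supported in a disk with $k$
crosscaps whose complement is non-orientable, and $g\geq 2k+7$, then its
automorphism group and its abstract commensurator are the mapping class group.
This applies to the Torelli group for $g\geq13$. The bound is sharp up to an
additive constant, and the condition on the complement cannot be removed.
\end{abstract}

\section{Introduction}\label{intro}

We write $N_g$ for the connected sum of $g$ projective planes, and $N_h^b$
(resp.\ $\Sigma_h^b$) for the compact connected non-orientable (resp.\
orientable) surface of genus $h$ with $b$ boundary components. The
{\it mapping class group} $\M(N_g)$ is the group of isotopy classes of
homeomorphisms of $N_g$, and the kernel $\I(N_g)$ of its action on
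$H_1(N_g;\Z)$ is the {\it Torelli group}. The {\it abstract commensurator}
$\Comm(H)$ of a group $H$ consists of the isomorphisms between finite index
subgroups of $H$, two of which are identified if they agree on a finite index
subgroup. If $H$ is normal in $\M(N_g)$, conjugation gives homomorphisms
$$\M(N_g)\to\Aut(H)\to\Comm(H).$$
We call $H$ {\it geometric} if both are isomorphisms.

For orientable surfaces, Ivanov~\cite{i3} showed that the commensurator of the
mapping class group is the extended mapping class group. His
metaconjecture~\cite{i4} says that every sufficiently rich object associated to
a surface has this group of automorphisms. Farb and Ivanov~\cite{fi} confirmed
it for the Torelli group, and Brendle and Margalit~\cite{bm1} for the Johnson
kernel. Bridson, Pettet and Souto announced it for the Johnson filtration (see
\cite{bm2}). Brendle and Margalit~\cite{bm2} then proved it for every normal
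subgroup with a non-peripheral element supported in genus less than one third
of the genus of the surface, and conjectured that one half is enough.
McLeay~\cite{m} extended their theorem to orientable surfaces with punctures.

For non-orientable surfaces, Atalan and Korkmaz~\cite{ak} computed the
automorphism group of the curve complex, Atalan and Szepietowski~\cite{as} that
of $\M(N_g)$, and Irmak and Paris~\cite{ip} showed that finite index subgroups
have commensurator $\M(N_g)$ for $g\geq5$. As far as we know, the question has
remained open for normal subgroups of infinite index, including $\I(N_g)$.

For a normal subgroup $H$ of $\M(N_g)$, let $k(H)$ be the least $k\geq3$ for
which there are
\begin{itemize}
\item a subsurface $R\cong N_k^1$ whose complement is non-orientable, and
\item an element of $H$ supported in $R$ whose restriction to $R$ has infinite
order.
\end{itemize}
Here isotopies of $R$ need not fix the boundary, so the second condition
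excludes the twist about $\partial R$. We put $k(H)=\infty$ if there is no such
$k$. We prove the following.

\begin{thm}\label{thm}
Let $H$ and $H'$ be normal subgroups of $\M(N_g)$ and $\M(N_{g'})$ with
$g\geq2k(H)+7$ and $g'\geq2k(H')+7$. Let $\phi$ be an isomorphism from a finite
index subgroup of $H$ onto a finite index subgroup of $H'$. Then $g=g'$, and
$\phi$ is conjugation by a unique element of $\M(N_g)$.

In particular, $H$ is geometric, and $H$ is isomorphic to $H'$ only if $H=H'$.
\end{thm}

\begin{cor}\label{cor}
For $g\geq13$, the following subgroups of $\M(N_g)$ are geometric.
\begin{enumerate}
\item The Torelli group $\I(N_g)$, and every term of its lower central series
and of its derived series.
\item For each $n\geq1$, the subgroup generated by the $n$-th powers of Dehn
twists, and the subgroup generated by the $n$-th powers of crosscap slides.
\end{enumerate}
Moreover, $\Out(\I(N_g))$ is the group of automorphisms of $H_1(N_g;\Z)$
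preserving the mod $2$ intersection form.
\end{cor}

A free group of infinite rank has uncountably many automorphisms, so it is
never geometric. Hence the next result, which we deduce from a theorem of Clay,
Mangahas and Margalit~\cite{cmm}, shows that the factor $2$ in
Theorem~\ref{thm} is optimal. It also shows that on a non-orientable surface a
support of small genus is not enough by itself.

\begin{thm}\label{sharp}
Let $R\cong N_k^1$ be a subsurface of $N_g$ with $3\leq k\leq g-2$. Suppose that
$g\leq2k-1$, or that the complement of $R$ is orientable. Then some normal
subgroup of $\M(N_g)$ is free of infinite rank and contains an element which is
supported in $R$ and pseudo-Anosov on $R$.
\end{thm}

We do not settle the range $2k(H)\leq g\leq2k(H)+6$. In particular, the case of
$\I(N_g)$ with $g\leq12$ is not covered.

The proof of Theorem~\ref{thm} goes as follows. Consider the subsurfaces $R$
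such that $R$ and its complement are connected and both carry pseudo-Anosov
elements of $H$. They form a poset which can be read off from centralizers in
$H$. The use of centralizers and of such subsurfaces goes back to \cite{bm2},
where curves are then recovered through sharing pairs and complexes of
separating curves. We instead recover a boundary curve of $R$ directly, by
comparing the bands that can be added to $R$ with the bands that can be removed
from $R$. Moving crosscaps across the other boundary curve of $R$ shows that the
result does not depend on $R$. This gives a bijection of non-separating curves.
We show that it conjugates Dehn twists to Dehn twists, and apply the theorem of
Irmak and Paris.

The paper is organized as follows. Section~\ref{basic} collects facts on
supports and proves Theorem~\ref{sharp}. Section~\ref{preliminary} recalls the
results on $\M(N_g)$ that we need. Section~\ref{poset} constructs the poset and
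the bijection of curves. Section~\ref{proofthm} proves Theorem~\ref{thm} and
Corollary~\ref{cor}. A connectivity lemma is deferred to
Appendix~\ref{appendix}.

\section{Basics on supports of normal subgroups}\label{basic}

Let $N=N_g$ with $g\geq5$, and fix a hyperbolic metric on $N$. A {\it curve} is
the isotopy class of a simple closed curve which bounds neither a disk nor a
M\"obius band. We identify it with its geodesic. A {\it region} is a compact
connected subsurface $R$ with $\chi(R)<0$, none of whose boundary components
bounds a disk in $N$. Regions are taken up to isotopy, and $R^c$ denotes the
closure of $N\setminus R$. If $f\in\M(N)$ preserves $R$, we write $f|_R$ for the
induced mapping class of $R$, with isotopies free on the boundary. A group of
mapping classes of $R$ is {\it non-elementary} if it contains two independent
pseudo-Anosov classes. We call $\Sigma_0^3$, $N_1^2$ and $N_2^1$
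{\it exceptional}.

Let $\Sigma\to N$ be the orientation double cover. Taking orientation-preserving
lifts embeds $\M(N)$ in the mapping class group of $\Sigma$ (see \cite{bc}). Let
$P$ be the finite index normal subgroup of $\M(N)$ which acts trivially on
$H_1(\Sigma;\Z/3\Z)$. For a subgroup $A$ of $\M(N)$, let $A_R$ be the group of
elements of $A$ supported in $R$. We use the following standard facts of
Nielsen--Thurston theory. They are in \cite{i2} for orientable surfaces, and
pass to $N$ through $\Sigma$ (see \cite{w,pa}).

\begin{enumerate}
\item[(F1)] If $f\in P$ preserves a system of disjoint curves, then it preserves
each curve with its orientation and its sides, and each complementary region
$R$. The class $f|_R$ is trivial or has infinite order. If $f\in P$ fixes every
curve of a family which fills a region $R$, then $f|_R$ is trivial.
\item[(F2)] Each $f\in P$ is a product of pseudo-Anosov maps of regions and
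powers of Dehn twists, with disjoint supports. The regions, and the twisting
curves not parallel to their boundaries, are canonical. We call them the
{\it components} of $f$. A curve fixed by $f$ can be isotoped off each of these
regions.
\item[(F3)] In a torsion-free group of mapping classes of a region, the
centralizer of a pseudo-Anosov class is cyclic. If such a group is
non-elementary, then so are its non-trivial normal subgroups and its finite
index subgroups. No class of infinite order centralizes a non-elementary group.
\item[(F4)] If $R$ is exceptional, the stabilizer of $R$ in $P$ induces a cyclic
group on $R$. Otherwise $P_R$ induces a non-elementary group on $R$.
\end{enumerate}

Let $H$ be a normal subgroup of $\M(N)$. A region $R$ is {\it active} if
$(H\cap P)_R$ induces a non-elementary group on $R$. This property is invariant
under $\M(N)$. The first part of the next lemma is the commutator argument of
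\cite{bm2}.

\begin{lem}\label{active}
\begin{enumerate}
\item Let $R$ be a non-exceptional region. If some $f\in H\cap P$ preserves $R$
and $f|_R\neq1$, then $R$ is active.
\item A region which contains an active region is active.
\item If $k=k(H)<\infty$, every subsurface $N_k^1$ with non-orientable
complement is active.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By (F1), (F3) and (F4), there is $h\in P_R$ with $[f,h]|_R\neq1$. The
commutator lies in $(H\cap P)_R$. Hence $(H\cap P)_R$ induces a non-trivial
normal subgroup of the group induced by $P_R$, and (F3) applies.

(2) The larger region is not exceptional, so this follows from (1).

(3) All these subsurfaces lie in one orbit of $\M(N)$. Apply (1) to a power of
the element in the definition of $k(H)$.
\end{proof}

We now prove Theorem~\ref{sharp}. We use the following case of
\cite[Theorem~1.1]{cmm}. Let $G$ be a subgroup of the mapping class group of a
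closed orientable surface, and let $f\in G$ be a partial pseudo-Anosov class
with connected support $X$. Suppose that, for each $h\in G$, either $hX=X$ or
the boundary of each of $X$ and $hX$ meets the other subsurface essentially.
Then the normal closure in $G$ of some power of $f$ is free of infinite rank.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $h\in\M(N)$, and suppose that $\partial(hR)$ can be isotoped off $R$. Then
$R\subset hR$ or $R\subset hR^c$. The second inclusion is impossible: either
$|\chi(R)|=k-1>g-k-1=|\chi(R^c)|$, or $R^c$ is orientable. The first inclusion
gives $R=hR$. The same holds with $R$ and $hR$ exchanged. The preimage $X$ of
$R$ in $\Sigma$ is connected, so it satisfies the hypothesis above for
$G=\M(N)$. We take for $f$ an element supported in $R$ which is pseudo-Anosov on
$R$.
\end{proof}

\section{Preliminaries}\label{preliminary}

\subsection{On generators}\

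We draw $N_g$ as a sphere, and $N_g^1$ as a disk, with $g$ crosscaps in a row.
Let $a_i$ be the standard two-sided curve through the $i$-th and $(i+1)$-st
crosscaps. Let $b$ be the standard two-sided curve through the first four
crosscaps. It is a boundary component of a regular neighborhood of
$a_1\cup a_2\cup a_3$. Let $Y_1$ be the crosscap slide which pushes the first
crosscap once along $a_1$, and put $e=Y_1(a_2)$. We write $t_c$ for a Dehn twist
about a two-sided curve $c$. It is defined up to inversion. The subgroup
$\T(N_g)$ generated by all Dehn twists has index $2$ and does not contain $Y_1$
(see \cite{l}).

\begin{thm}[\cite{s}]\label{stukow}
For $g\geq4$, the mapping class group of $N_g^1$ relative to the boundary is
generated by $t_{a_1},\dots,t_{a_{g-1}}$, $t_b$ and $Y_1$.
\end{thm}

\begin{thm}[\cite{o}]\label{omori}
For $g\geq4$, $\T(N_g)$ is generated by $t_{a_1},\dots,t_{a_{g-1}}$, $t_b$ and
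$t_e$.
\end{thm}

A curve is {\it good} if it is two-sided and its complement is connected and
non-orientable. Let $\G(N)$ be the set of good curves. The group $\M(N)$ is
transitive on $\G(N)$. So is $\T(N)$, because $Y_1$ fixes $a_1$. Two good curves
are {\it dual} if they intersect exactly once.

\begin{lem}\label{config}
For $g\geq9$, there is a finite set $\X\subset\G(N_g)$ with the following
properties.
\begin{enumerate}
\item The twists about the curves of $\X$ generate $\T(N_g)$.
\item Any two curves of $\X$ are disjoint or dual. The graph on $\X$ whose edges
are the dual pairs is connected and has no triangles.
\item Any two curves of $\X$ are disjoint from a connected non-orientable
subsurface of genus at least $g-8$.
\end{enumerate}
\end{lem}

\begin{proof}
With coherent directions of twisting, $\sigma=t_{a_1}\cdots t_{a_{g-1}}$ sends
$a_i$ to $a_{i+1}$ for $i\leq g-2$. Put $b'=\sigma^3(b)$ and
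$\X=\{a_1,\dots,a_{g-1},b',e\}$. Then (1) follows from Theorem~\ref{omori}.

The curve $b'$ is a boundary component of a regular neighborhood of
$a_4\cup a_5\cup a_6$. Hence it is dual to $a_3$ and $a_7$, and disjoint from
the other $a_i$. The slide $Y_1$ fixes $b'$ and every $a_i$ with $i\neq2$. Hence
$e$ is dual to $a_1$ and $a_3$, and disjoint from $b'$ and from $a_i$ for
$i\geq4$. Finally, $a_2$ misses the first crosscap and meets $a_1$ once, so the
slide moves $a_2$ just across that crosscap. Thus $a_2$ and $e$ are disjoint and
cobound a copy of $N_1^2$. This proves (2). Each curve of $\X$ lies in a disk
with at most four consecutive crosscaps, which gives (3).
\end{proof}

\subsection{On finite index subgroups}\

\begin{thm}[\cite{ip}]\label{ip}
Let $g\geq5$. Every injective homomorphism from a finite index subgroup of
$\M(N_g)$ to $\M(N_g)$ is a conjugation, and the natural map
$\M(N_g)\to\Comm(\M(N_g))$ is an isomorphism.
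\end{thm}

\begin{thm}[\cite{i1}]\label{vcd}
For $g\geq3$, the virtual cohomological dimension of $\M(N_g)$ is $2g-5$.
\end{thm}

\begin{lem}\label{faithful}
For $g\geq9$, the action of $\M(N_g)$ on $\G(N_g)$ is faithful.
\end{lem}

\begin{proof}
Suppose that $f$ fixes every good curve. For a good curve $x$ we have
$ft_xf^{-1}=t_x^{\pm1}$. If $y$ is dual to $x$, then $f$ fixes $y$ and $t_x(y)$,
and $t_x(y)\neq t_x^{-1}(y)$. So the sign is $+$. Hence $f$ centralizes
$\T(N_g)$, and $f=1$ by Theorem~\ref{ip}.
\end{proof}

\section{A poset of subsurfaces for a normal subgroup}\label{poset}

From now on we use the hypotheses of Theorem~\ref{thm}. Put $N=N_g$ and
$k=k(H)$. A prime on $N$, $P$, $L$, $\D$, $g$ or $k$ denotes the corresponding
object for $H'$. Let $L$ be the group of those $f$ in the domain of $\phi$ with
$f\in P$ and $\phi(f)\in P'$, and put $L'=\phi(L)$. These groups have finite
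index in $H\cap P$ and $H'\cap P'$. By (F3), $L_R$ is non-elementary on every
active region $R$. The hypotheses are symmetric, so everything proved for $\phi$
also holds for $\phi^{-1}$.

Let $\D$ be the set of active regions $R$ such that $R^c$ is also an active
region. In particular, $R^c$ is connected. We order $\D$ by inclusion.

\subsection{An algebraic description of $\D$}\

We write $Z(C)$ for the centralizer in $L$ of a subgroup $C$, and $C^{(2)}$ for
its second derived subgroup. Let $S(C)$ be the subsurface filled by the
components of all elements of $C$. It may be disconnected and may have annular
components. Every element of $C$ is supported in $S(C)$.

Suppose that $C\leq L_R$ is non-elementary on $R$. Then $S(C)=R$. An element of
$Z(C)$ preserves $R$ by (F2) and is trivial on $R$ by (F1) and (F3). Hence
\begin{equation}\label{cent}
Z(C)=L_{R^c}.
\end{equation}

\begin{lem}\label{centralizer}
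Let $C\leq L$ and $A=Z(C)$. Let $W_1,\dots,W_r$ be the active regions among the
components of $S(C)^c$. Then each $L_{W_i}$ is a normal subgroup of $A$, and
$A^{(2)}$ is supported in $W_1\cup\dots\cup W_r$.
\end{lem}

\begin{proof}
By (F1) and (F2), $A$ preserves each component of each element of $C$. Hence it
preserves $S(C)$ and each $W_i$. Elements with disjoint supports commute, so the
first assertion follows.

By (F3), $[A,A]$ is trivial on each pseudo-Anosov component of each element of
$C$. So it fixes a family of curves which fills $S(C)$, and by (F1) it is
trivial on the non-annular components of $S(C)$. If a component of $S(C)^c$ is a
region which is not active, then $A$ induces a cyclic group on it, by
Lemma~\ref{active}~(1) and (F4). Thus each element of $[A,A]$ is the product of
an element supported in $W_1\cup\dots\cup W_r$ and a multitwist about
$\partial S(C)$. These multitwists commute with $A$, by (F1), and with each
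other. The second assertion follows.
\end{proof}

\begin{prop}\label{pairs}
A pair $(A,B)$ of subgroups of $L$ has the form $(L_R,L_{R^c})$ with $R\in\D$ if
and only if the following hold.
\begin{enumerate}
\item $A=Z(B^{(2)})$ and $B=Z(A^{(2)})$.
\item $A^{(2)}\neq1$ and $B^{(2)}\neq1$.
\item Neither $A$ nor $B$ has two commuting non-abelian normal subgroups.
\end{enumerate}
\end{prop}

\begin{proof}
Let $R\in\D$. By (F3), $L_R^{(2)}$ is non-elementary on $R$, and similarly for
$R^c$. So (\ref{cent}) gives (1) and (2). The elements of $L_R$ which are
trivial on $R$ are multitwists about $\partial R$. Hence a non-abelian normal
subgroup of $L_R$ is non-elementary on $R$, and its centralizer in $L_R$ is
abelian. This gives (3).

Conversely, assume (1), (2) and (3), and apply Lemma~\ref{centralizer} to
$C=B^{(2)}$. We have $r\geq1$ by (2) and $r\leq1$ by (3). So there is an active
component $R$ of $S(B^{(2)})^c$ with $L_R^{(2)}\leq A^{(2)}\leq L_R$. It follows
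that $S(A^{(2)})=R$ and $B=L_{R^c}$. In the same way, there is an active
component $W$ of $S(A^{(2)})^c=R^c$ with $S(B^{(2)})=W$ and $A=L_{W^c}$. Since
$R$ is a complementary component of the connected surface $W$, the surface $R^c$
is connected. Hence $W=R^c$. Therefore $R\in\D$ and $(A,B)=(L_R,L_{R^c})$.
\end{proof}

For $R_1,R_2\in\D$, (F2) shows that $L_{R_1}\leq L_{R_2}$ if and only if
$R_1\subset R_2$. We obtain the following.

\begin{cor}\label{Phi}
There is an isomorphism of posets $\Phi:\D\to\D'$ with
$\phi(L_R)=L'_{\Phi R}$. It satisfies $\Phi(R^c)=(\Phi R)^c$ and
$\Phi(fR)=\phi(f)\Phi R$ for $f\in L$.
\end{cor}

\subsection{Covers in $\D$}\

The boundary components of $R\in\D$ are pairwise non-isotopic curves, since $R$
and $R^c$ are connected and have negative Euler characteristic. So we may take
$R$ with geodesic boundary. For $R_1<R_2$ in $\D$, let $R_2-R_1$ be the closure
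of $R_2\setminus R_1$. Each of its components $D$ is a region. A boundary curve
of $D$ is {\it lower} if it lies in $\partial R_1$, and {\it upper} if it lies
in $\partial R_2$. Both kinds occur, because $R_2$ and $R_1^c$ are connected.

\begin{lem}\label{bands}
Let $D$ be a component of $R_2-R_1$. Let $\tau$ be a set of lower curves of $D$
such that one of the following holds.
\begin{enumerate}
\item $|\tau|=2$.
\item $|\tau|=1$, and $D$ is non-planar or has at least two upper curves.
\end{enumerate}
Then there is $Y\in\D$ with $R_1<Y\leq R_2$ such that $Y-R_1$ is a region in $D$
with Euler characteristic $-1$ whose set of lower curves is $\tau$.
\end{lem}

\begin{proof}
In case (1), take an arc in $D$ joining the two curves of $\tau$. In case (2),
take an arc with both ends on the curve of $\tau$ which is non-separating in
$D$, or which separates two upper curves. In all cases, each component of the
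complement of the arc in $D$ contains an upper curve. Let $Y$ be a regular
neighborhood of the union of $R_1$ and the arc. Then $Y$ and $Y^c$ are
connected, and they contain $R_1$ and $R_2^c$ respectively. So $Y\in\D$ by
Lemma~\ref{active}~(2). The region $Y-R_1$ is isotopic to a regular neighborhood
in $D$ of the union of the arc and the curves of $\tau$.
\end{proof}

Taking complements gives the same statement with lower and upper exchanged.

Lemma~\ref{bands} applies to every $D$, because a planar region with one upper
curve has at least two lower curves. Hence $R_2$ covers $R_1$ in the poset $\D$
if and only if $\chi(R_2-R_1)=-1$. In general, every maximal chain from $R_1$ to
$R_2$ has length $-\chi(R_2-R_1)$. Therefore
\begin{equation}\label{chi}
\chi(\Phi R_2-\Phi R_1)=\chi(R_2-R_1).
\end{equation}

\begin{lem}\label{connected}
For $R_1<R_2$ in $\D$, the surface $R_2-R_1$ is connected if and only if
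$\Phi R_2-\Phi R_1$ is connected.
\end{lem}

\begin{proof}
We show that $R_2-R_1$ is disconnected if and only if there are
$X_1,X_2\in\D$ with $R_1\leq X_i<R_2$ such that every cover $Y\leq R_2$ of $R_1$
lies in $X_1$ or in $X_2$. This condition is preserved by $\Phi$.

If $R_2-R_1$ is disconnected, let $X_1$ be the union of $R_1$ with one
component, and let $X_2$ be the union of $R_1$ with the others. Since $Y-R_1$ is
connected, the condition holds.

Suppose that $D=R_2-R_1$ is connected, and let $R_1\leq X_i<R_2$. If
$\chi(D)=-1$, the cover $Y=R_2$ lies in neither $X_i$. Otherwise there is a
mapping class $f$ supported in $D$ which is pseudo-Anosov on $D$. Every element
of $\D$ strictly between $R_1$ and $R_2$ has a boundary curve in the interior of
$D$. Take any cover $Y<R_2$ of $R_1$. For large $n$, the boundary of the cover
$f^nY$ crosses the boundary of each $X_i\neq R_1$. So $f^nY$ lies in neither
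$X_i$.
\end{proof}

Let $R\in\D$. If $Y$ covers $R$, we call $Y$ an {\it upper cover} of $R$, and
its {\it trace} is the set of lower curves of $Y-R$. If $R$ covers $Z$, we call
$Z$ a {\it lower cover} of $R$, and its {\it trace} is the set of upper curves
of $R-Z$. A trace consists of one or two boundary curves of $R$. The traces of
$Y$ and $Z$ meet if and only if $Y-Z$ is connected. So Lemma~\ref{connected}
gives
\begin{equation}\label{meet}
\text{the traces of $Y,Z$ meet}\iff\text{the traces of $\Phi Y,\Phi Z$ meet}.
\end{equation}

\subsection{A bijection of good curves}\

We call a region $R$ {\it balanced} if $R\cong N_j^2$ and
$R^c\cong N_{g-2-j}^2$, where both $j$ and $g-2-j$ are at least $k+2$. Since
$g\geq2k+7$, at least two values of $j$ occur. By Lemma~\ref{active}, balanced
regions belong to $\D$. Their boundary curves are good, and every good curve is
a boundary curve of a balanced region.

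A {\it frame} for a balanced region $R$ is a pair of regions $R_-\subset R$ and
$R_+\supset R$ with $R_-\cong N_k^1$ and $R_+^c\cong N_k^1$. Both belong to
$\D$. The surfaces $R-R_-$ and $R_+-R$ are connected, contain both boundary
curves of $R$, and have Euler characteristic at most $-3$. They have three
boundary curves, so they are not planar. By Lemma~\ref{bands}, each non-empty
set of boundary curves of $R$ is the trace of an upper cover $Y\leq R_+$, and of
a lower cover $Z\geq R_-$. We call an upper or lower cover of $R$ {\it tame} if
it lies between $R_-$ and $R_+$ for some frame.

\begin{lem}\label{boundary}
Let $R$ be balanced, with boundary curves $c$ and $d$. There are distinct
boundary curves $c^R$ and $d^R$ of $\Phi R$ with the following properties.
\begin{enumerate}
\item For every frame, $\{c^R,d^R\}$ is the set of lower curves of
$\Phi R_+-\Phi R$, and also the set of upper curves of $\Phi R-\Phi R_-$.
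\item If a tame cover of $R$ has trace $\{c\}$, $\{d\}$ or $\{c,d\}$, then its
image has trace $\{c^R\}$, $\{d^R\}$ or $\{c^R,d^R\}$ respectively.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a frame, and put $U=\Phi R_+-\Phi R$ and $V=\Phi R-\Phi R_-$. By (\ref{chi})
and Lemma~\ref{connected}, $U$ and $V$ are connected and have Euler
characteristic at most $-3$. Let $E_+$ be the set of lower curves of $U$, and
let $E_-$ be the set of upper curves of $V$.

Take an upper cover $Y\leq R_+$ with trace $\{c,d\}$, and let $\tau\subset E_+$
be the trace of $\Phi Y$. By (\ref{meet}), $\tau$ meets the trace of every lower
cover of $\Phi R$ which contains $\Phi R_-$. Every two-element subset of $E_-$
is such a trace, by Lemma~\ref{bands}~(1). Hence $|E_-\setminus\tau|\leq1$, and
so $|E_-|\leq3$. If $V$ were planar with one lower curve, we would have
$\chi(V)=1-|E_-|\geq-2$, which is false. So Lemma~\ref{bands}~(2) applies, and
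every one-element subset of $E_-$ is such a trace as well. Therefore
$E_-\subset\tau\subset E_+$.

By symmetry $E_+\subset E_-$. Thus $E_+=E_-=\tau$ has at most two elements.
There are an upper cover and a lower cover of $R$ in the frame with disjoint
traces, so by (\ref{meet}) it has exactly two. The set $E_+$ depends only on
$R_+$, the set $E_-$ depends only on $R_-$, and $R_\pm$ can be chosen
independently. So $\tau$ does not depend on the frame.

Choose tame lower covers $Z_c$ and $Z_d$ with traces $\{c\}$ and $\{d\}$. There
is a tame upper cover whose trace meets $\{c\}$ and not $\{d\}$, and one whose
trace meets $\{d\}$ and not $\{c\}$. By (\ref{meet}), the traces of $\Phi Z_c$
and $\Phi Z_d$ are therefore the two one-element subsets of $\tau$. We call them
$\{c^R\}$ and $\{d^R\}$. Comparing with $Z_c$ and $Z_d$ in (\ref{meet}) proves
(2) for all tame upper covers. Comparing with these upper covers then proves (2)
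for all tame lower covers.
\end{proof}

Taking complements exchanges upper and lower covers, so $c^{R^c}=c^R$.

\begin{lem}\label{move}
Let $R<Y$ be balanced regions with $Y-R\cong N_1^2$, and let $c$ be their common
boundary curve. Then $\Phi Y-\Phi R\cong N_1^2$ and $c^R=c^Y$, and this curve is
good.
\end{lem}

\begin{proof}
Let $d$ and $d_1$ be the other boundary curves of $R$ and $Y$. Choose
$R_-\subset R$ and $R_+\supset Y$ which form a frame for both regions. Then $Y$
is a tame upper cover of $R$ with trace $\{d\}$, and $R$ is a tame lower cover
of $Y$ with trace $\{d_1\}$. By Lemma~\ref{boundary}~(2), the region
$D=\Phi Y-\Phi R$ has exactly the two boundary curves $d^R$ and $d_1^Y$. Since
$\chi(D)=-1$, we have $D\cong N_1^2$.

The curve $c^R$ is a lower curve of $\Phi R_+-\Phi R$ and is disjoint from $D$.
So it is a lower curve of $\Phi R_+-\Phi Y$ other than $d_1^Y$. By
Lemma~\ref{boundary}~(1), it equals $c^Y$. It is non-separating, because
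$\Phi R$ and $\Phi R^c$ are connected and also share the curve $d^R$. Its
complement contains $D$, so it is good.
\end{proof}

The next lemma is proved in Appendix~\ref{appendix}.

\begin{lem}\label{chain}
Fix a good curve $c$ and a side of $c$. Any two balanced regions which have $c$
as a boundary curve and lie on this side of $c$ are joined by a sequence of such
regions, in which consecutive terms are nested and differ by a copy of $N_1^2$.
\end{lem}

By Lemmas~\ref{move} and \ref{chain} and the equality $c^{R^c}=c^R$, the curve
$c^R$ is good and does not depend on $R$. We denote it by $\phi_*(c)$.

\begin{prop}\label{bijection}
The map $\phi_*:\G(N)\to\G(N')$ is a bijection with inverse $(\phi^{-1})_*$, and
it has the following properties.
\begin{enumerate}
\item $\phi_*(fc)=\phi(f)\phi_*(c)$ for $f\in L$ and $c\in\G(N)$.
\item For $R\in\D$ and $c\in\G(N)$, we have $c\subset R$ if and only if
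$\phi_*(c)\subset\Phi R$. Here $c$ is allowed to be a boundary curve.
\end{enumerate}
\end{prop}

\begin{proof}
Assertion (1) follows from Corollary~\ref{Phi} and the construction. The
complement of an annular neighborhood of $c$ is active. So by (F2),
\begin{equation}\label{unique}
\text{$c$ is the only curve fixed by the stabilizer of $c$ in $L$.}
\end{equation}
By (1), this stabilizer fixes $(\phi^{-1})_*\phi_*(c)$, which therefore equals
$c$. The same holds for the other composition. Finally, $c\subset R$ if and only
if $L_{R^c}$ fixes $c$. This gives (2).
\end{proof}

\section{Proof of Theorem~\ref{thm}}\label{proofthm}

For a good curve $c$ on $N$, we write $c'=\phi_*(c)$. We first show that $\phi_*$
preserves enough of the intersection pattern of curves.

Two distinct good curves $c$ and $d$ on $N$ are {\it amply disjoint} if they are
disjoint and some component of $N\setminus(c\cup d)$ is non-orientable of genus
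at least $k+1$. On $N'$ we use $k'$ in place of $k$.

\begin{lem}\label{disjoint}
If $c$ and $d$ are amply disjoint, then $c'$ and $d'$ are disjoint.
\end{lem}

\begin{proof}
Let $W$ be a component as in the definition. It is adjacent to $c$, since $d$ is
non-separating. Choose $R\cong N_k^2$ in the closure of $W$ such that $c$ is one
boundary curve of $R$, the other lies in $W$, and $W\setminus R$ is
non-orientable. Since $c$ is non-separating, $R^c$ is connected. It is
non-orientable of genus $g-2-k\geq k$. So $R\in\D$ by Lemma~\ref{active}. We
have $c\subset R$ and $d\subset R^c$. By Proposition~\ref{bijection}, $c'$ and
$d'$ are distinct geodesics with $c'\subset\Phi R$ and $d'\subset(\Phi R)^c$.
Hence they are disjoint.
\end{proof}

\begin{lem}\label{half}
Let $Q\cong N_k^1$ have non-orientable complement. Then $\Phi Q$ has one
boundary curve, and $\Phi Q^c$ is non-orientable of genus at least $k'+1$.
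\end{lem}

\begin{proof}
There are balanced regions $R<Y$ containing $Q$ with $Y-R\cong N_1^2$. By
Lemma~\ref{move}, $\Phi Q^c$ is non-orientable. If $\Phi Q$ had more than one
boundary curve, these curves would be good. By Proposition~\ref{bijection}~(2),
their preimages would lie in $Q\cap Q^c$, which is a separating curve. This is
impossible.

Draw $N$ as a sphere with crosscaps in a row, so that $Q$ is a disk containing
the first $k$ of them. For $1\leq i\leq k+1$, let $Q_i$ be the disk containing
the crosscaps $i,\dots,i+k-1$. The regions $Q_i$ and $Q_{i+1}$ have a common
upper cover in $\D$. So by (\ref{chi}), all the $\Phi Q_i$ have the same Euler
characteristic. Since $Q_{k+1}\subset Q^c$, we get
$|\chi(\Phi Q^c)|\geq|\chi(\Phi Q)|$. These two numbers have sum $g'-2$. Hence
the genus of $\Phi Q^c$ is at least $g'/2\geq k'+1$.
\end{proof}

The middle step of the next proof is Ivanov's characterization of intersection
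number one \cite{i3}.

\begin{prop}\label{dual}
If $x$ and $y$ are dual, then $x'$ and $y'$ are dual, and $\phi_*$ maps
$\{t_x(y),t_x^{-1}(y)\}$ onto $\{t_{x'}(y'),t_{x'}^{-1}(y')\}$.
\end{prop}

\begin{proof}
For good curves $u$ and $v$ on $N$, let $F(u,v)$ be the set of good curves fixed
by every element of $L$ which fixes $u$ and $v$. We use the same notation on
$N'$, with $L'$. By Proposition~\ref{bijection}, $\phi_*F(u,v)=F(u',v')$. If $u$
and $v$ intersect, then by (F1) the set $F(u,v)$ contains every good curve in
the region which they fill, including good boundary curves. If this region is a
one-holed torus, then its complement is active, so $F(u,v)$ is exactly the set
of non-peripheral curves in the torus.

{\it Step 1. The curves $x'$ and $y'$ fill a one-holed torus.}
The curves $x$ and $y$ fill a one-holed torus. It lies in some $Q\cong N_k^1$
with non-orientable complement, because $k\geq3$. Hence all curves of
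$F(x',y')$ lie in $\Phi Q$. If two distinct ones were disjoint, they would be
amply disjoint by Lemma~\ref{half}. Then Lemma~\ref{disjoint} for $\phi^{-1}$
would give two distinct disjoint curves in $F(x,y)$, and there are none. So any
two distinct curves of $F(x',y')$ intersect.

In particular, $x'$ and $y'$ fill a region $T\subset\Phi Q$. Since $\Phi Q^c$ is
non-orientable, every two-sided curve in $T$ which is non-separating in $N'$ is
good, and so belongs to $F(x',y')$. Hence no such curve other than $x'$ is
disjoint from $x'$. It follows that every boundary component of $T$ separates
$N'$. Therefore the surface $T_0$ obtained by cutting $T$ along $x'$ is
connected.

Let $z$ be a curve in $T_0$ which bounds a pair of pants together with one copy
of $x'$ and one boundary component of $T$. It is two-sided and non-separating in
$N'$. If $T_0$ is not a pair of pants, then neither component of
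$N'\setminus(x'\cup z)$ is an annulus. So $z\neq x'$, which is a contradiction.
Thus $T_0$ is a pair of pants, and $T$ is $\Sigma_1^1$ or $N_2^1$. The latter
contains only one non-separating two-sided curve. So $T\cong\Sigma_1^1$.

{\it Step 2. The curves $x'$ and $y'$ are dual.}
Extend $x,y$ to a chain $u,x,y,v$ in a subsurface $\Sigma_2^1$ of $N$. Thus
consecutive curves are dual, and the other pairs are disjoint. The complement of
this subsurface is $N_{g-4}^1$, so the disjoint pairs are amply disjoint. By
Lemma~\ref{disjoint}, the pairs $(u',y')$, $(v',x')$ and $(u',v')$ are disjoint.

The curve $u'$ does not lie in $T$, since $u\notin F(x,y)$. Suppose that $u'$ is
disjoint from $T$. Then $N'\setminus(u'\cup x')$ is connected and non-orientable
of genus $g'-4$. So $u$ and $x$ are disjoint by Lemma~\ref{disjoint} for
$\phi^{-1}$, which is false. Hence $u'$ meets $T$ in essential arcs, and
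likewise so does $v'$.

We have found disjoint essential arcs in $T$, one disjoint from $y'$ and the
other disjoint from $x'$. An essential arc in a one-holed torus is disjoint from
exactly one non-peripheral curve. For two disjoint arcs, these curves are equal
or dual. Hence $x'$ and $y'$ are dual.

{\it Step 3.} The curves $t_x^{\pm1}(y)$ are the only curves of $F(x,y)$ which
are dual to both $x$ and $y$. The same holds for $x'$ and $y'$. By Step~2, this
gives the last assertion.
\end{proof}

We call an injective map $\alpha:\G(N)\to\G(N')$ {\it admissible} if it sends
amply disjoint pairs to disjoint pairs, sends dual pairs to dual pairs, and maps
$\{t_x^{\pm1}(y)\}$ onto $\{t_{\alpha x}^{\pm1}(\alpha y)\}$ for every dual pair
$x,y$. We have shown that $\phi_*$ is admissible. Composing an admissible map
with a mapping class on either side gives an admissible map.

\begin{lem}\label{sign}
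Let $\alpha$ be admissible, and let $y$ and $z$ be amply disjoint curves which
are both dual to $x$. Let $t$ be a Dehn twist about $x$, and let $s$ be the Dehn
twist about $\alpha x$ with $\alpha(ty)=s(\alpha y)$. Then
$\alpha(tz)=s(\alpha z)$.
\end{lem}

\begin{proof}
Otherwise $\alpha(tz)=s^{-1}(\alpha z)$. Since $ty$ and $tz$ are amply disjoint,
$s^2(\alpha y)$ and $\alpha z$ would be disjoint. A regular neighborhood of the
chain $\alpha y,\alpha x,\alpha z$ is a two-holed torus. Neither of its boundary
components bounds a disk, because $\alpha y\neq\alpha z$. In this orientable
region, $s^2(\alpha y)$ and $\alpha z$ have algebraic intersection number
$\pm2$. This is a contradiction.
\end{proof}

Let $\X$ be the set of Lemma~\ref{config}. Since $g-8\geq k+1$, any two distinct
curves of $\X$ are dual or amply disjoint. The next argument spreads agreement
from a finite set by twisting, in the spirit of \cite{al}.

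\begin{lem}\label{rigid}
Let $\alpha$ and $\beta$ be admissible maps. Suppose that they agree on $\X$,
and on one curve of the form $t_x^{\pm1}(y)$ with $x,y\in\X$ dual. Then
$\alpha=\beta$.
\end{lem}

\begin{proof}
Call a dual pair $x,y\in\X$ {\it matched} if $\alpha$ and $\beta$ agree on
$t_x(y)$ and $t_x^{-1}(y)$. By admissibility, agreement on one of these curves
is enough. The condition is symmetric in $x$ and $y$, since
$\{t_x^{\pm1}(y)\}=\{t_y^{\pm1}(x)\}$. If $x,y$ is matched and $z\in\X$ is
another curve dual to $x$, then $y$ and $z$ are amply disjoint, as the graph of
dual pairs has no triangles. So $x,z$ is matched by Lemma~\ref{sign}. The graph
is connected, so all dual pairs of $\X$ are matched.

Let $t$ be either Dehn twist about a curve $x\in\X$. We have shown that $\alpha$
and $\beta$ agree on $t\X$. Take $y\in\X$ dual to $x$. Then $x$ and $ty$ form a
dual pair in $t\X$, and $\alpha$ and $\beta$ agree on $t^{-1}(ty)=y$. So the
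hypothesis of the lemma holds for the admissible maps $\alpha\circ t$ and
$\beta\circ t$. By induction on word length, $\alpha$ and $\beta$ agree on $w\X$
for every $w\in\T(N)$. Since $\T(N)$ is transitive on $\G(N)$, we have
$\alpha=\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Let $t$ be a Dehn twist about $x\in\X$, and take $y\in\X$ dual to $x$. Let $s$
be the Dehn twist about $x'$ with $\phi_*(ty)=s(y')$. We compare the admissible
maps $\phi_*\circ t$ and $s\circ\phi_*$. If $z\in\X$ is equal to or disjoint
from $x$, both send $z$ to $z'$. If $z\in\X$ is dual to $x$, they agree on $z$
by Lemma~\ref{sign}. Both send $t^{-1}(y)$ to $y'$. Hence Lemma~\ref{rigid}
gives
$$\phi_*\circ t\circ\phi_*^{-1}=s.$$

By Lemma~\ref{faithful}, we may regard $\M(N)$ and $\M(N')$ as groups of
permutations of good curves. The twists about the curves of $\X$ generate
$\T(N)$. So $\theta(w)=\phi_*\circ w\circ\phi_*^{-1}$ defines a homomorphism
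$\theta:\T(N)\to\T(N')$. The same argument for $\phi^{-1}$ gives its inverse. By
Theorem~\ref{vcd} we have $g=g'$, and so $N=N'$. By Theorem~\ref{ip}, $\theta$
is conjugation by some $h\in\M(N)$.

With $x$, $t$ and $s$ as above, $s=hth^{-1}$ is a twist about both $x'$ and
$h(x)$. So $x'=h(x)$. For $w\in\T(N)$ we get
$\phi_*(wx)=\theta(w)(x')=h(wx)$. Hence $\phi_*=h$ on $\G(N)$. By
Proposition~\ref{bijection}~(1) and Lemma~\ref{faithful},
$$\phi(f)=hfh^{-1}\qquad\text{for all }f\in L.$$

An element of $\M(N)$ which centralizes $L$ fixes every good curve, by
(\ref{unique}). So it is trivial. This shows that $h$ is unique. Now let $a$ be
any element of the domain of $\phi$. The group $L$ is normal in this domain, and
both $a$ and $h^{-1}\phi(a)h$ conjugate $f\in L$ to $afa^{-1}$. Hence
$\phi(a)=hah^{-1}$.

Taking $H'=H$, we see that every automorphism and every commensuration of $H$ is
conjugation by a unique mapping class. So $H$ is geometric. If $\phi$ is an
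isomorphism from $H$ onto $H'$, then $H'=hHh^{-1}=H$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Take $K\cong N_2^1$ inside $R\cong N_3^1$, where $R^c$ is non-orientable. The
twist about $\partial K$ lies in $\I(N_g)$ (see \cite[Remark~2.1]{hk}) and has
infinite order on $R$. So $k(\I(N_g))=3$. By Lemma~\ref{active}, the group
$(\I(N_g)\cap P)_R$ is non-elementary on $R$, and by (F3) so is each term of its
derived series. Hence $k(H)=3$ for every group $H$ in (1). The twist about
$\partial K$ is also the square of a crosscap slide supported in $K$. Hence
$k(H)=3$ for the groups in (2). Theorem~\ref{thm} applies when $g\geq13$.

Finally, $\Out(\I(N_g))\cong\M(N_g)/\I(N_g)$. By \cite{mp,gp}, this quotient is
the group of automorphisms of $H_1(N_g;\Z)$ preserving the mod $2$ intersection
form.
\end{proof}

\appendix
\section{}\label{appendix}

We prove Lemma~\ref{chain} by the method of Putman~\cite{pu}.

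\begin{proof}[Proof of Lemma~\ref{chain}]
Put $n=g-2$. Cut $N$ along $c$ and collapse the two boundary components to
marked points $p$ and $q$, with $p$ on the chosen side. The result is $N_n$. The
balanced regions in question correspond to the curves $d$ in
$N_n\setminus\{p,q\}$ which cut $N_n$ into a non-orientable part of genus $j$
containing $p$ and a non-orientable part of genus $n-j$ containing $q$, where
$k+2\leq j\leq n-k-2$. Let $\Gamma$ be the graph on these curves in which two
curves are adjacent if they cobound a copy of $N_1^2$ without marked points. We
must show that $\Gamma$ is connected.

Let $G$ be the group of mapping classes of $N_n$ fixing each of $p$ and $q$. It
acts on $\Gamma$, transitively on the vertices with a given $j$. Draw $N_n$ as a
sphere with $p$ and $q$ at the poles, and with the crosscaps in order from $p$
to $q$ along a meridian. Let $d_j$ be a circle of latitude between the $j$-th
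and $(j+1)$-st crosscaps. The vertices $d_{k+2},\dots,d_{n-k-2}$ form a path
with at least one edge, and this path meets every orbit of vertices. Put
$j=k+2$, and let $G_0$ be the subgroup generated by the stabilizers of $d_j$ and
$d_{j+1}$. It preserves the component of $\Gamma$ containing the path. So it
suffices to show that $G_0=G$.

Let $\Delta\cong N_n^1$ be a neighborhood of the part of the meridian which
contains the crosscaps, with $p,q\notin\Delta$. Each generator of
Theorem~\ref{stukow} for $\Delta$ is supported near two consecutive crosscaps or
near the first four. Since $j\geq5$, it fixes $d_j$ or $d_{j+1}$. Hence $G_0$
contains every mapping class supported in $\Delta$.

We use the Birman exact sequence (see \cite{ko})
$$1\to\pi_1(N_n\setminus\{q\},p)\to G\to\M(N_n,q)\to1.$$
The kernel is generated by loops $\gamma_1,\dots,\gamma_n$, where $\gamma_i$
runs from $p$ to $\partial\Delta$ along the meridian, passes once through the
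$i$-th crosscap inside $\Delta$, and returns. The push of $p$ along $\gamma_1$
fixes $d_j$, so it lies in $G_0$. A transposition of the $i$-th and $(i+1)$-st
crosscaps, which is supported in $\Delta$, sends $\gamma_i$ to $\gamma_{i+1}$.
Hence $G_0$ contains the kernel.

After forgetting $p$, the complement of $\Delta$ is a disk containing $q$. So
the classes supported in $\Delta$ map onto the index $2$ subgroup of
$\M(N_n,q)$ which preserves the local orientation at $q$. The push of $q$
through the last crosscap reverses this orientation, and it fixes $d_j$. Hence
$G_0$ maps onto $\M(N_n,q)$, and $G_0=G$.
\end{proof}

\end{document}
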